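\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\height}{ht}
\def\tExt{\widehat{\mathrm{Ext}}{}}
\def\tTor{\widehat{\mathrm{Tor}}{}}
\def\sHom{\underline{\mathrm{Hom}}}
\def\sCM{\underline{\mathrm{CM}}}
\def\Cdim{C\mathrm{dim}\,}
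\def\D{\mathsf D}
\def\Dsg{\mathsf D_{\mathrm{sg}}}
\def\H{\mathrm H}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\yy{\boldsymbol y}
\def\zz{\boldsymbol z}
\def\uu{\boldsymbol u}
\def\eps{\varepsilon}

\begin{document}

\title{When right approximations give spherical approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a finitely generated module over a commutative Noetherian ring with $\Ext^i(C,C)=0$ for $1\le i\le n$. If $C$ has depth at least $n-1$ at every maximal ideal, we prove that a module has an $n$-$C$-spherical approximation in the sense of Takahashi as soon as it has any right approximation by $n$-$C$-spherical modules. The depth bound is optimal. Below it, we construct non-Gorenstein Cohen--Macaulay local rings having only finitely many indecomposable $n$-spherical modules, not all of them free.
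\end{abstract}

\maketitle

\section{Introduction}

The approximation theorems of Auslander and Bridger \cite{ABr} and of Auslander and Buchweitz \cite{ABu} both present a module as a quotient of a module with vanishing cohomology, with a kernel of finite homological dimension. Takahashi \cite{T1} found a theorem containing both. We begin by recalling it.

In this paper $R$ is a commutative Noetherian ring, modules are finitely generated, and $n\ge1$ is an integer. Fix a module $C$. A module $X$ is $n$-$C$-spherical if $\Ext^i_R(X,C)=0$ for $1\le i\le n$, and $\Sph_n(C)$ denotes the category of such modules. An $n$-$C$-spherical approximation of $M$ is an exact sequence
\[
0\to Y\to X\to M\to0
\]
in which $X\in\Sph_n(C)$ and $Y$ has a resolution of length less than $n$ by modules in $\add C$. The remaining terms are defined in Section 2.

\begin{thm}[{\cite[Theorems 3.5 and 5.1]{T1}}]\label{tak}
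Let $C$ be an $n$-semidualizing module.
\begin{enumerate}
\item A module $M$ has an $n$-$C$-spherical approximation if and only if $\Omega^nM$ is $n$-$C$-torsionfree.
\item These conditions hold for every $M$ if and only if $\id_{R_\p}C_\p<\infty$ for all primes $\p$ with $\depth R_\p\le n-2$.
\end{enumerate}
\end{thm}

Tang and Huang \cite{TH} dualized the first statement. Hashimoto \cite[Section 3]{Ha} extended it to abelian categories, assuming only the vanishing of self-extensions. For $C=R$, Otake \cite{Ot} compared these sequences with origin extensions and hulls.

The map $X\to M$ above is a right $\Sph_n(C)$-approximation: every map from an $n$-$C$-spherical module to $M$ factors through it \cite[Proposition 5.7]{T1}. The results just mentioned thus give sufficient conditions for right approximations to exist. To our knowledge the converse has not been established. An arbitrary right approximation comes with no finite resolution of its kernel. Moreover $\Sph_n(C)$ need not be closed under syzygies, so the results on resolving subcategories in \cite{T2,MT} do not apply. Our main result, proved in Section 3, is this converse.

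\begin{thma}
Let $C$ be a module with $\Ext^i_R(C,C)=0$ for $1\le i\le n$, and suppose that $\depth C_\m\ge n-1$ for every maximal ideal $\m$. The following are equivalent for a module $M$.
\begin{enumerate}
\item $M$ has a right $\Sph_n(C)$-approximation.
\item $M$ has an $n$-$C$-spherical approximation.
\end{enumerate}
If $C$ is $n$-semidualizing, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\Omega^nM$ is $n$-$C$-torsionfree.
\end{enumerate}
\end{thma}

The ring need not be local or Henselian. Theorem \ref{main} gives a version with no assumption on depth, which extends the list of equivalent conditions in Theorem \ref{tak}(1) over every ring. In Section 4 we deduce that, under the depth assumption, the condition in Theorem \ref{tak}(2) is necessary as well as sufficient for $\Sph_n(C)$ to be contravariantly finite.

Section 5 concerns smaller depth, with $C=R$. Theorem A fails in depth $n-2$ for every $n\ge2$, because there are non-Gorenstein local rings all of whose $n$-spherical modules are free (Example \ref{sharp}). One would like this to be the only exception. That is, one would like a local ring of depth at most $n-2$ with $\Sph_n(R)$ contravariantly finite to be Gorenstein, unless all its $n$-spherical modules are free. For totally reflexive modules this dichotomy is a theorem of Christensen, Piepmeyer, Striuli and Takahashi \cite{CPST}. Our second result shows that it is false for $n$-spherical modules, for every $n\ge10$.

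\begin{thmb}
Let $t\ge3$ and $n\ge2t+4$. There exist a complete non-Gorenstein Cohen--Macaulay local ring $R$ of dimension $t$ and a nonfree $R$-module $Z$ such that
\[
\Sph_n(R)=\add(R\oplus Z).
\]
In particular, $\Sph_n(R)$ is contravariantly finite and contains a nonfree module.
\end{thmb}

We do not know whether such examples exist in depth $t\le2$, or for $t+2\le n\le2t+3$.

\section{Basic definitions}

We write $\Omega^nM$ for an $n$th syzygy of $M$, $\Tr M$ for its transpose, and $M^*$ for its dual with respect to the ring. The zero module has infinite depth. The category $\add C$ consists of the direct summands of finite direct sums of copies of $C$. We write $\Cdim Y<r$ if there is an exact sequence $0\to C_{r-1}\to\cdots\to C_0\to Y\to0$ with all $C_i\in\add C$.

\begin{defn}[\cite{T1}]
Put $(-)^\dag=\Hom_R(-,C)$ and let $\lambda_M:M\to M^{\dag\dag}$ be the evaluation map.
\begin{enumerate}
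\item $M$ is \emph{$1$-$C$-torsionfree} if $\lambda_M$ is injective. For $n\ge2$, it is \emph{$n$-$C$-torsionfree} if $\lambda_M$ is bijective and $\Ext^i_R(M^\dag,C)=0$ for $1\le i\le n-2$.
\item $C$ is \emph{$n$-semidualizing} if $\Ext^i_R(C,C)=0$ for $1\le i\le n$, and $\lambda_R$ is injective when $n=1$ and bijective when $n\ge2$.
\end{enumerate}
\end{defn}

When $C=R$ we drop it from the terminology. A module is $n$-torsionfree exactly when its transpose is $n$-spherical.

A \emph{right $\X$-approximation} of $M$ is a map $X\to M$ with $X\in\X$ through which every map from an object of $\X$ to $M$ factors. Left approximations are defined dually. A category $\X$ of modules is \emph{contravariantly finite} if every module has a right $\X$-approximation.

Let $\D$ be the bounded derived category of finitely generated $R$-modules. Complexes are indexed homologically, and modules lie in degree zero. The groups $\Hom_\D(U,U')$ are finitely generated $R$-modules, and their formation commutes with localization. For classes $\mathcal A,\mathcal B$ of objects, $\mathcal A*\mathcal B$ consists of the objects $U$ lying in a triangle $U'\to U\to U''\to U'[1]$ with $U'\in\mathcal A$ and $U''\in\mathcal B$. This operation is associative. Put
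\[
\Y_r=(\add C)*(\add C)[1]*\cdots*(\add C)[r-1],\qquad \Y_0=0 .
\]
Objects of $\Y_r$ have no homology in negative degrees. If a module $Y$ lies in a triangle $C_0\to Y\to Y'[1]\to C_0[1]$ with $C_0\in\add C$ and $Y'\in\Y_{r-1}$, then $Y'$ is a module and $0\to Y'\to C_0\to Y\to0$ is exact. Induction on $r$ therefore shows that a module $Y$ belongs to $\Y_r$ if and only if $\Cdim Y<r$.

An object $W\in\D$ is called $n$-$C$-spherical if $\Hom_\D(W,C[i])=0$ for $1\le i\le n$. In that case
\begin{equation}\label{orth}
\Hom_\D(W,Y[1])=0\qquad\text{for all }Y\in\Y_n.
\end{equation}

\section{The approximation theorem}

Throughout this section we assume that $\Ext^i_R(C,C)=0$ for $1\le i\le n$. We first show that spherical approximations always exist in $\D$, and then decide when they consist of modules. The first lemma is the usual construction of approximation towers for a rigid object; compare \cite[Sections 2 and 3]{IY}.

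\begin{lem}\label{tower}
Let $M\in\D$.
\begin{enumerate}
\item There is a triangle $Y\to W\to M\to Y[1]$ with $Y\in\Y_n$ and $W$ $n$-$C$-spherical.
\item There is a triangle $Y\to M\to M'\to Y[1]$ with $Y\in\Y_n$ and $\Hom_\D(\Y_n,M')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $W_n=M$. For $i=n,\dots,1$, take a left $(\add C)[i]$-approximation $W_i\to C_i[i]$ and complete it to a triangle $W_{i-1}\to W_i\to C_i[i]\to W_{i-1}[1]$. Suppose that $\Hom_\D(W_i,C[p])=0$ for $i<p\le n$. For $i\le p\le n$, in the exact sequence
\begin{align*}
\Hom_\D(C_i[i],C[p])&\to\Hom_\D(W_i,C[p])\\
&\to\Hom_\D(W_{i-1},C[p])\to\Ext^{p-i+1}_R(C_i,C)
\end{align*}
the first map is surjective and the last term is zero. So the third term vanishes. By induction $W=W_0$ is $n$-$C$-spherical. By the octahedral axiom the cone of $W\to M$ lies in $\Y_n[1]$.

(2) Put $M_0=M$. For $i=0,\dots,n-1$, let $M_{i+1}$ be the cone of a right $(\add C)[i]$-approximation $C_i[i]\to M_i$. Since $\Ext^{i+1-p}_R(C,C_i)=0$ for $0\le p\le i$, the dual argument gives $\Hom_\D(C[p],M_{i+1})=0$ for these $p$. Take $M'=M_n$.
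\end{proof}

\begin{lem}\label{crit}
Let $M$ be a module and let $Y\to W\xrightarrow{w}M\to Y[1]$ be a triangle as in Lemma \ref{tower}(1). The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ has an $n$-$C$-spherical approximation.
\item[(b)] $w$ factors through an $n$-$C$-spherical module.
\item[(c)] $\H_i(W)=0$ for all $i\ge1$.
\end{enumerate}
If they fail, and $h$ is the largest integer with $\H_h(W)\ne0$, then $\depth C_\p\le n-2$ for every associated prime $\p$ of $\H_h(W)$.
\end{lem}

\begin{proof}
(a)$\Rightarrow$(b) follows from \eqref{orth}.

(b)$\Rightarrow$(c): Write $w=fg$ with $g:W\to X$ and $f:X\to M$, where $X\in\Sph_n(C)$. By \eqref{orth} we have $f=wg'$ for some $g':X\to W$. Then $w(1-g'g)=0$, so $1-g'g$ factors through $Y$. There is a triangle $C_0\to Y\to Y'[1]\to C_0[1]$ with $C_0\in\add C$ and $Y'\in\Y_{n-1}\subseteq\Y_n$. By \eqref{orth}, every map $W\to Y$ factors through $C_0$. Thus the identity of $W$ is a sum of two morphisms that factor through modules, and (c) follows.

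(c)$\Rightarrow$(a): We have $\H_i(Y)\cong\H_i(W)$ for $i\ge1$ and $\H_i(Y)=0$ for $i<0$. Hence $Y$ is a module, and so is $W$. The triangle is the required exact sequence.

For the last assertion, note that $h\ge1$ and that $\H_h(W)$ is the top homology of $Y$. So there is a nonzero morphism $\kappa(\p)[h]\to Y_\p$ over $R_\p$. Since $Y\in\Y_n$, this forces $\Ext^{i-h}_{R_\p}(\kappa(\p),C_\p)\ne0$ for some $i\le n-1$. Hence $\depth C_\p\le n-2$.
\end{proof}

The next lemma supplies the modules with which we shall test a right approximation.

\begin{lem}\label{detect}
Let $\m$ be a maximal ideal, $M$ a module, and $\alpha:M\to N$ a morphism in $\D$ with $\alpha_\m\ne0$. There is a homomorphism of modules $\beta:G\to M$ such that $\alpha\beta\ne0$ and $\Ext^i_R(G,C)$ is supported in $\{\m\}$ for every $i\ge1$.
\end{lem}

\begin{proof}
Write $\m=(x_1,\dots,x_r)$, and put $U_0=M$ and $\alpha_0=\alpha$. Suppose that $\alpha_{i-1}:U_{i-1}\to N$ is nonzero at $\m$. By Krull's intersection theorem there is $e\ge1$ such that $(\alpha_{i-1})_\m\notin x_i^e\Hom_\D(U_{i-1},N)_\m$. Form a triangle
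\[
U_i\to U_{i-1}\xrightarrow{x_i^e}U_{i-1}\to U_i[1].
\]
The composite $\alpha_i:U_i\to U_{i-1}\to N$ is then nonzero at $\m$. After $r$ steps we obtain $\gamma:U=U_r\to M$ with $\alpha\gamma\ne0$. The homology of $U$ is supported in $\{\m\}$ and vanishes in positive degrees.

Let $P$ be a projective resolution of $U$ with finitely generated terms and $P_i=0$ for $i\ll0$. Put $G=\Coker(P_1\to P_0)$. The quotient complex $P_{\ge0}$ resolves $G$, so there is a triangle $P_{<0}\to U\to G\to P_{<0}[1]$. For every module $L$ and every $i\ge0$ we have $\Hom_\D(P_{<0},L[i])=0$. Hence $\gamma$ factors through a map $\beta:G\to M$, and $\Ext^i_R(G,C)\cong\Hom_\D(U,C[i])$ for $i\ge1$.
\end{proof}

We are now ready for the main theorem. Under the depth assumption of Theorem A, the second half of condition (3) is vacuous, so Theorem A is a special case.

\begin{thm}\label{main}
Let $C$ be a module with $\Ext^i_R(C,C)=0$ for $1\le i\le n$. The following are equivalent for a module $M$.
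\begin{enumerate}
\item $M$ has an $n$-$C$-spherical approximation.
\item $M_\p$ has an $n$-$C_\p$-spherical approximation for every prime $\p$ with $\depth C_\p\le n-2$.
\item $M$ has a right $\Sph_n(C)$-approximation, and $M_\m$ has an $n$-$C_\m$-spherical approximation for every maximal ideal $\m$ with $\depth C_\m\le n-2$.
\end{enumerate}
If $C$ is $n$-semidualizing, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\Omega^nM$ is $n$-$C$-torsionfree.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (1) and (4) is Theorem \ref{tak}(1). Condition (1) implies (2) and (3) by localization and \eqref{orth}. Fix a triangle $Y\to W\xrightarrow{w}M\to Y[1]$ as in Lemma \ref{tower}(1). Its localization at a prime $\p$ is a triangle of the same kind over $R_\p$. By Lemma \ref{crit}, $M_\p$ has an $n$-$C_\p$-spherical approximation if and only if $\H_i(W)_\p=0$ for all $i\ge1$. The last assertion of that lemma now gives (2)$\Rightarrow$(1).

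(3)$\Rightarrow$(1): It is enough to prove that $\H_i(W)_\m=0$ for all $i\ge1$ and every maximal ideal $\m$ with $\depth C_\m\ge n-1$. Fix such an $\m$.

Let $f:Z\to M$ be a right $\Sph_n(C)$-approximation. It is surjective because $R\in\Sph_n(C)$. Let $L$ be its kernel and $\delta:M\to L[1]$ the connecting morphism. Lemma \ref{tower}(2) gives a triangle
\[
Y'\to L\xrightarrow{u}L'\to Y'[1],\qquad Y'\in\Y_n,\quad\Hom_\D(\Y_n,L')=0.
\]
Put $\alpha=u[1]\circ\delta:M\to L'[1]$.

We claim that $\alpha_\m=0$. Otherwise, take $\beta:G\to M$ as in Lemma \ref{detect}. If $\depth C_\p\le n-2$, then $\p\ne\m$, so $G_\p$ is itself $n$-$C_\p$-spherical. By the implication (2)$\Rightarrow$(1), there is an $n$-$C$-spherical approximation
\[
0\to Y''\to X\xrightarrow{\pi}G\to0.
\]
The map $\beta\pi$ factors through $f$, so $\delta\beta\pi=0$. Hence $\alpha\beta$ factors through $Y''[1]$. But $\Hom_\D(Y''[1],L'[1])=0$, and so $\alpha\beta=0$. This contradiction proves the claim.

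It follows that $\delta_\m$ factors through $Y'_\m[1]$. By \eqref{orth} over $R_\m$ we get $\delta_\m w_\m=0$. Thus $w_\m$ factors through the $n$-$C_\m$-spherical module $Z_\m$. Lemma \ref{crit}, applied over $R_\m$, gives $\H_i(W)_\m=0$ for $i\ge1$.
\end{proof}

\section{Contravariant finiteness}

Our first application is the converse of \cite[Corollary 5.8]{T1}.

\begin{cor}\label{cf}
Let $C$ be $n$-semidualizing, and suppose that $\depth R_\m\ge n-1$ for every maximal ideal $\m$. The following are equivalent.
\begin{enumerate}
\item $\Sph_n(C)$ is contravariantly finite.
\item $\id_{R_\p}C_\p<\infty$ for every prime $\p$ with $\depth R_\p\le n-2$.
\end{enumerate}
\end{cor}

\begin{proof}
For $n\ge2$ and $n$-semidualizing $C$, the inequalities $\depth R_\m\ge n-1$ and $\depth C_\m\ge n-1$ are equivalent by \cite[Lemma 4.8(1)]{T1}. For $n=1$ both are trivial. Now combine Theorem A with Theorem \ref{tak}(2).
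\end{proof}

\begin{cor}
Suppose that $\depth R_\m\ge n-1$ for every maximal ideal $\m$. A module $M$ has a left approximation by $n$-torsionfree modules if and only if $\Omega^n\Tr M$ is $n$-torsionfree. In particular, if no maximal ideal is an associated prime of $R$, then $M$ has a left approximation by reflexive modules if and only if $M^*$ is reflexive.
\end{cor}

\begin{proof}
Every module has left and right approximations by projective modules. So, for an additive subcategory containing the projectives, the existence of approximations can be tested in the stable category. There $\Tr$ is a duality exchanging $n$-torsionfree and $n$-spherical modules. Apply Theorem A to $\Tr M$ with $C=R$. For $n=2$, use that $\Omega^2\Tr M\cong M^*$ up to projective summands.
\end{proof}

\section{Rings of small depth}

In this section $C=R$. We show that the depth bound in Theorem A is optimal, and then prove Theorem B. Both rest on the following relative version of the familiar growth argument over rings with radical square zero.

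\begin{lem}\label{force}
Let $R$ be local, and let $J$ be an ideal such that $B=R/J$ is Gorenstein of dimension $t$ and $B^2=B\oplus B$ is a direct summand of the $R$-module $J$. If $n\ge t+2$ and $G\in\Sph_n(R)$, then $\Tor^R_i(G,B)=0$ for $1\le i\le n-t$.
\end{lem}

\begin{proof}
Put $K_i=\Tor^R_i(G,B)$ and $L^i=\Ext^i_R(G,B)$. For $i\ge1$, the module $K_{i+1}\cong\Tor^R_i(G,J)$ has $K_i\oplus K_i$ as a direct summand. For $1\le i\le n-1$, the module $L^i\cong\Ext^{i+1}_R(G,J)$ has $L^{i+1}\oplus L^{i+1}$ as a direct summand.

We prove by induction on $e$ that $(K_i)_\q=0$ for $1\le i\le n-e$ and every prime $\q$ of $B$ of height $e$. Localize at $\q$. By the induction hypothesis, $K_i$ has finite length for $1\le i\le n-e$, and has grade greater than $n-i$ for $i>n-e$. Consider the spectral sequence
\[
\Ext^p_B(K_i,B)\Longrightarrow L^{p+i}.
\]
All terms with $p>e$ vanish, and so do those with $p<e$, $i\ge1$ and $p+i\le n$. Therefore $L^{e+i}\cong\Ext^e_B(K_i,B)$ for $1\le i\le n-e$. By local duality this module has the same length as $K_i$. Since $n-e\ge2$, we obtain
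\[
\ell(K_{n-e})\ge2\ell(K_{n-e-1})=2\ell(L^{n-1})\ge4\ell(L^n)=4\ell(K_{n-e}).
\]
Thus $K_{n-e}=0$, and its direct summands $K_1,\dots,K_{n-e-1}$ vanish too.
\end{proof}

\begin{ex}\label{sharp}
Let $B$ be a regular local ring of dimension $t\le n-2$, and let $R=B\ltimes B^2$. Then $R$ is Cohen--Macaulay of dimension $t$ and is not Gorenstein. Let $G\in\Sph_n(R)$. By Lemma \ref{force} we have $\Tor_1^R(G,B)=0$. Here $J=B^2$, so $\Tor^R_i(G,B)=0$ for all $i\ge1$. Hence $\pd_RG=\pd_B(G\otimes_RB)<n$, and being $n$-spherical, $G$ is free. So every module has a right $\Sph_n(R)$-approximation. The residue field has infinite projective dimension and therefore has no $n$-spherical approximation. Thus the bound $n-1$ in Theorem A and in Corollary \ref{cf} cannot be lowered.
\end{ex}

We turn to Theorem B. The plan is to take a cluster tilting module over a quotient singularity of large dimension, and to build a ring of dimension $t$ whose $n$-spherical modules all come from it.

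Fix $t\ge3$ and $n\ge2t+4$, and write
\[
n=2j-2+\eps,\qquad \eps\in\{0,1\}.
\]
Then $j\ge t+3$ and $n-t\ge j+1$. Choose a multiple $d$ of $3$ with $d\ge2n$. Decompose
\[
\mathbb C[[x_1,\dots,x_d]]=H_0\oplus H_1\oplus H_2
\]
by degree modulo $3$, and put $A=H_0$. Indices of $H$ are read modulo $3$. The ring $A$ is a complete Gorenstein isolated singularity of dimension $d$. The $H_g$ are maximal Cohen--Macaulay (MCM) modules, and $\Hom_A(H_g,H_c)=H_{c-g}$.

We identify the stable category $\sCM(A)$ with the singularity category $\Dsg(A)$, and use Tate (co)homology as in \cite{Bu}. Let $X$ be MCM with minimal complete resolution $F$, so that $X$ is $\Coker(F_1\to F_0)$ up to free summands. We put $X[l]=\Coker(F_{1-l}\to F_{-l})$, and for a module $N$ we put
\begin{align*}
\tExt^p_A(X,N)&=\H^p(\Hom_A(F,N)),\\
\tTor^A_i(X,N)&=\H_i(F\otimes_AN)\cong\tExt^{-i-1}_A(X^*,N).
\end{align*}
These agree with $\Ext$ and $\Tor$ in positive degrees. They depend only on the class of $N$ in $\Dsg(A)$, and so vanish if $\pd_AN<\infty$.

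An MCM module $T$ is \emph{cluster tilting} if, for every MCM module $X$, each of the conditions $\Ext^p_A(X,T)=0$ $(1\le p\le d-2)$ and $\Ext^p_A(T,X)=0$ $(1\le p\le d-2)$ is equivalent to $X\in\add(A\oplus T)$. We use the following known facts.

\begin{enumerate}
\item[(i)] The category $\sCM(A)$ is Hom-finite and $(d-1)$-Calabi--Yau, and $H_1\oplus H_2$ is cluster tilting \cite[Theorem 2.5]{Iy}, \cite[Section 8]{IY}.
\item[(ii)] If $T'\oplus T''$ is cluster tilting, then so is its mutation $T'\oplus T'''$, where $T'''$ is the cone of a left $\add T'$-approximation of $T''$ in $\sCM(A)$ \cite[Theorem 5.1]{IY}.
\item[(iii)] If $T$ is cluster tilting, then $\sCM(A)=\add T*\cdots*(\add T)[d-2]$ \cite[Theorem 3.1]{IY}. Consequently a single power of the maximal ideal annihilates the stable endomorphism rings of all MCM modules, and hence all the modules $\tExt^p_A(X,N)$.
\item[(iv)] The objects of $\Dsg(A)$ isomorphic to bounded complexes of modules of finite length form a triangulated subcategory, and every object of $\Dsg(A)$ is a direct summand of one of them \cite[Section 2]{Or}.
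\end{enumerate}

The $A$-module $\Hom_A(H_2,H_1)$ is generated by multiplications by quadratic monomials, and each of these factors through $A$. Thus $\sHom_A(H_2,H_1)=0$. By (i) and (ii),
\[
T=H_1\oplus H_2[\eps]
\]
is cluster tilting. So is $T^*=H_2\oplus H_1[-\eps]\cong T[-\eps]$. Put
\[
a=j-t-1+\eps,\qquad b=d-j,\qquad E=\bigoplus_{l=a}^{b-1}\bigl(T^*[l]\oplus T^*[l+1]\bigr).
\]
Note that $a<b$.

\begin{lem}\label{test}
\begin{enumerate}
\item An MCM module $X$ lies in $\add(A\oplus T)$ if and only if $\tTor^A_{i-j}(X,E)=0$ for $1\le i\le n-t-1$.
\item $\tExt^{p-j}_A(T,E)=0$ for $t+2\le p\le n$. In particular, $\Ext^1_A(T,E)=0$.
\item $\Ext^1_A(T,T\otimes_AE)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\tTor^A_{i-j}(X,T^*[l])\cong\tExt^{j-i-1+l}_A(X^*,T^*)$. For $1\le i\le n-t-1$ and $a\le l\le b$, the exponent takes exactly the values $1,\dots,d-2$. So the vanishing is equivalent to $X^*\in\add(A\oplus T^*)$.

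(2) We have $\tExt^{p-j}_A(T,T^*[l])\cong\tExt^{p-j+l-\eps}_A(T,T)$, and the exponent lies between $1$ and $d-2$. For the last assertion take $p=j+1$.

(3) Put $\eps_0=\eps_1=0$ and $\eps_2=\eps$. Since $H_g[\eps_g]\in\add(A\oplus T)$, we have
\begin{equation}\label{window}
\Ext^q_A(T,H_g)=0\qquad\text{for }1+\eps_g\le q\le d-2.
\end{equation}
The module $E$ is a direct sum of modules $H_c[v]$ with $c\in\{1,2\}$ and $2\le v\le d-j$. Let $F$ be the minimal complete resolution of $H_c$, and let $g\in\{1,2\}$. The sequence
\[
0\to H_{g+c}\to F_{-1}\otimes H_g\to\cdots\to F_{-v}\otimes H_g\to H_c[v]\otimes H_g\to0
\]
is exact, because $\Hom_A(H_c^*,H_g)=H_{g+c}$ and $\Ext^q_A(H_c^*,H_g)=0$ for $1\le q\le d-2$. Put $p=1+\eps_g$. Since $3\le p+v\le d-2$, \eqref{window} gives $\Ext^q_A(T,H_g)=0$ for $p\le q<p+v$ and $\Ext_A^{p+v}(T,H_{g+c})=0$. Dimension shifting yields
\[
\Ext^{1+\eps_g}_A(T,H_g\otimes E)=0.
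\]
This finishes the proof if $\eps=0$. If $\eps=1$, it remains to treat $H_2[1]\otimes E$. We have
\[
\Tor_1^A(H_2[1],H_c[v])\cong\Ext^{v-1}_A(H_2^*,H_c)=0,
\]
so there is an exact sequence $0\to H_2\otimes E\to E^{\oplus r}\to H_2[1]\otimes E\to0$. Now use $\Ext^1_A(T,E)=0$ and $\Ext^2_A(T,H_2\otimes E)=0$.
\end{proof}

Next we replace $E$ by a module of dimension $t$. Put $s=d-t$.

\begin{lem}\label{V}
There exist an $A$-regular sequence $\yy=y_1,\dots,y_s$ in the maximal ideal and an MCM module $V$ over $B=A/(\yy)$ with the following properties.
\begin{enumerate}
\item $\yy$ annihilates $\Ext^1_A(X,N)$ for every MCM module $X$ and every module $N$.
\item $V\cong E$ in $\Dsg(A)$.
\item $\Ext^1_A(X,X\otimes_AB)=0=\Ext^1_A(X,X\otimes_AV)$ for every $X\in\add(A\oplus T)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $X\oplus X'$ belongs to the subcategory in (iv), then so does the cone $X\oplus X[1]$ of its endomorphism $0\oplus1$. Hence $E$ is isomorphic in $\Dsg(A)$ to a bounded complex $U$ of modules of finite length. Choose $\yy$ in a power of the maximal ideal that kills the terms of $U$ and is large enough for (iii). Then (1) holds, and $U$ is a complex over the Gorenstein ring $B$. Let $V$ be an MCM $B$-module isomorphic to $U$ in $\Dsg(B)$. Perfect complexes over $B$ are perfect over $A$, so (2) holds.

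For (3) it suffices to show that $\Ext^1_A(T,N)=0$ for $N=B,\ V,\ T\otimes B,\ T\otimes V$. The first case holds because $\pd_AB<\infty$, and the second by Lemma \ref{test}(2). A Cohen--Macaulay approximation of $V$ over $A$ has the form
\[
0\to Y\to E\oplus A^{\oplus r}\to V\to0,
\]
and $\pd_AY\le s-1$ by the depth lemma. Tensoring free resolutions of $B$ and $Y$ with $T$ gives resolutions of $T\otimes B$ and $T\otimes Y$ by modules in $\add T$, of lengths at most $s$ and $s-1$. As $t\ge3$, we have $s+1\le d-2$. Therefore
\[
\Ext^1_A(T,T\otimes B)=0=\Ext^2_A(T,T\otimes Y).
\]
The displayed approximation stays exact after tensoring with $T$, since the induced map $\Tor_1^A(T,E\oplus A^{\oplus r})\to\Tor_1^A(T,V)$ is bijective. Lemma \ref{test}(3) and $\Ext^1_A(T,T)=0$ now give $\Ext^1_A(T,T\otimes V)=0$.
\end{proof}

Put $A'=A/(y_1^4,\dots,y_s^4)$. Extend $\yy$ to a system of parameters $\yy,\zz$ of $A$, so that $A$ is finite and free over $Q=\mathbb C[[\yy,\zz]]$. The proof of the next lemma combines the weak lifting argument of Auslander, Ding and Solberg \cite{ADS} with Maranda's argument in the form given in \cite[Chapter 6]{Yo}.

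\begin{lem}\label{lift}
Let $N$ be an $A'$-module such that $\Tor_1^{A'}(N,B)=0$ and $N/\yy N$ is MCM over $B$. Then $N/\yy N\cong X/\yy X$ for some MCM $A$-module $X$.
\end{lem}

\begin{proof}
Put $u_i=y_i^2$, and let $I_r=(u_1^2,\dots,u_r^2)\subseteq Q$. We have
\[
\Tor_1^{Q/I_s}(N,Q/(\yy))\cong\Tor_1^{A'}(N,B)=0,
\]
and $N/\yy N$ is free over $Q/(\yy)$. So $N$ is free over $Q/I_s$.

Starting with $N_s=N$, we construct $A/I_rA$-modules $N_r$ that are free over $Q/I_r$. Given $N_r$ with $r\ge1$, take a surjection $P\to N_r$ from a free $A/I_{r-1}A$-module, and let $N_{r-1}$ be the kernel of $P\to N_r/u_rN_r$. It is free over $Q/I_{r-1}$, because $N_r/u_rN_r$ has projective dimension at most one over that ring. Consider the maps
\[
N_r/u_rN_r=P/N_{r-1}\xrightarrow{\ u_r\ }N_{r-1}/u_rN_{r-1}\longrightarrow u_rN_r,
\]
the second being induced by $P\to N_r$. Their composite is bijective, since $N_r$ is free over $Q/I_r$. Thus $N_r/u_rN_r$ is a direct summand of $N_{r-1}/u_rN_{r-1}$. It follows that $N/\uu N$ is a direct summand of $N_0/\uu N_0$, where $N_0$ is MCM over $A$. Let $e$ be the corresponding idempotent.

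Put $M_r=N_0/(u_1,\dots,u_r)N_0$, and let $\varphi_s:N_0\to M_s$ be the projection followed by $e$. Given $\varphi_r:N_0\to M_r=M_{r-1}/y_r^2M_{r-1}$, the obstruction to lifting it to $M_{r-1}$ lies in $\Ext^1_A(N_0,M_{r-1})$. The obstruction to lifting the induced map $N_0\to M_{r-1}/y_rM_{r-1}$ is $y_r$ times this class, and is zero by Lemma \ref{V}(1). So there is $\varphi_{r-1}:N_0\to M_{r-1}$ congruent to $\varphi_r$ modulo $y_r$. In the end we get $\varphi_0\in\End_A(N_0)$, which induces on $N_0/\yy N_0$ the same idempotent as $e$.

The ring $\End_A(N_0)$ is module-finite over the complete local ring $A$, so idempotents of its quotient rings lift. Let $X$ be the image of an idempotent of $\End_A(N_0)$ lifting this one.
\end{proof}

The following theorem gives Theorem B.

\begin{thm}\label{exotic}
The trivial extension
\[
R=A'\ltimes(B^2\oplus V)
\]
is a complete non-Gorenstein Cohen--Macaulay local ring of dimension $t$, and $\Sph_n(R)=\add(R\oplus Z)$ for some nonfree module $Z$.
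\end{thm}

\begin{proof}
The local ring $R$ is finite and free over $\mathbb C[[\zz]]$, so it is complete and Cohen--Macaulay of dimension $t$. The socle of $R/\zz R$ contains two copies of that of $B/\zz B$, so $R$ is not Gorenstein. Since $\yy$ kills $B$ and $V$, the kernel of $R\to B$ decomposes as an $R$-module:
\[
J=\yy A'\oplus B^2\oplus V.
\]
Here $\yy A'$ has a finite filtration with quotients isomorphic to $B$. As $A'$ and $B$ have finite projective dimension over $A$, we have $R\cong E$ in $\Dsg(A)$.

\smallskip
\emph{Claim 1. If $G\in\Sph_n(R)$, then $\Omega_R^jG\cong X\otimes_AR$ for some $X\in\add(A\oplus T)$.}

\smallskip
Let $P$ be a free resolution of $G$, put $M=\Omega^j_RG$, and write $\overline{(-)}=-\otimes_RB$. By Lemma \ref{force}, $\overline P$ is exact in degrees $1,\dots,n-t$. Since $n-t\ge j+1$, we have $\Tor_1^R(M,B)=0$, and $\overline M$ is a $j$th syzygy of $\overline G$ over $B$. In particular $\overline M$ is MCM over $B$. The module $\Tor_1^{A'}(M\otimes_RA',B)$ is a quotient of $\Tor_1^R(M,B)$, so it vanishes. Lemma \ref{lift} gives an MCM $A$-module $X$ with $\overline M\cong X\otimes_AB$.

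Let $1\le i\le n-t-1$. Then $\Tor^B_i(\overline G,V)\cong\Tor^R_i(G,V)$ is a direct summand of
\[
\Tor^R_i(G,J)\cong\Tor^R_{i+1}(G,B)=0.
\]
Take a Cohen--Macaulay approximation $0\to Y\to G'\to\overline G\to0$ over $B$. Since $V$ is MCM and $\pd_BY<\infty$, we have $\Tor^B_i(Y,V)=0$. Hence $\Tor^B_i(G',V)=0$. Also $\Omega^j_BG'\cong\overline M$ up to free summands, because $j>\pd_BY$. If $F$ is a complete resolution of $X$ over $A$, then $F\otimes_AB$ is one of $\overline M$ over $B$. Therefore
\[
0=\Tor^B_i(G',V)\cong\H_{i-j}(F\otimes_AV)\cong\tTor^A_{i-j}(X,E).
\]
By Lemma \ref{test}(1), $X\in\add(A\oplus T)$.

As $\Tor^R_1(M,B)=0$, we have $JM\cong M\otimes_RJ$. This module is the direct sum of $X\otimes_AV$ and a module filtered by copies of $X\otimes_AB$. Lemma \ref{V}(3) gives $\Ext^1_A(X,JM)=0$. So the surjection $X\to\overline M$ lifts to an $A$-linear map $X\to M$. The induced map $X\otimes_AR\to M$ is an isomorphism modulo $J$, and is therefore surjective. Its kernel $K$ satisfies $K\otimes_RB=0$, again because $\Tor^R_1(M,B)=0$. Hence $K=0$, and Claim 1 is proved.

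\smallskip
\emph{Claim 2. There is $Z\in\Sph_n(R)$ with $\Omega^j_RZ\cong T\otimes_AR$ up to free summands.}

\smallskip
Put $G=T[j]\otimes_AR$. For $i\ge1$, the module
\[
\Tor^A_i(T[j],R)\cong\tTor^A_{i-j}(T,E)
\]
has finite length. It vanishes for $i\le n-t-1$ by Lemma \ref{test}(1). Since $j\le n-t-1$, it follows that $\Omega^j_RG\cong T\otimes_AR$.

In the triangle $K\to T[j]\otimes^{\mathbf L}_AR\to G\to K[1]$, the homology modules of $K$ have finite length and lie in degrees at least $n-t$. As $\depth R=t$, this gives $\Ext^p_R(K,R)=0$ for $p<n$. So for $1\le p\le n$ there is an injection
\[
\Ext^p_R(G,R)\hookrightarrow\Ext^p_A(T[j],R)\cong\tExt^{p-j}_A(T,E).
\]
By Lemma \ref{test}(2), $\Ext^p_R(G,R)=0$ for $t+2\le p\le n$.

The module $G$ is locally free on the punctured spectrum of $R$, since $A$ is an isolated singularity. The implication (2)$\Rightarrow$(1) of Theorem \ref{main}, with $t+1$ in place of $n$, gives an exact sequence
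\[
0\to Y\to Z\to G\to0
\]
with $Z\in\Sph_{t+1}(R)$ and $\pd_RY\le t$. For $t+2\le p\le n$, both $\Ext^p_R(G,R)$ and $\Ext^p_R(Y,R)$ vanish. Hence $Z\in\Sph_n(R)$. Since $j>t$, we have $\Omega^j_RZ\cong\Omega^j_RG$ up to free summands. This proves Claim 2.

\smallskip
The module $Z$ is not free. Otherwise $T\otimes_AR$ would be free, hence $T/\yy T$ would be free over $B$, and the MCM module $T$ would be free over $A$.

Finally, if $\Ext^1_R(G,R)=0$, then for every module $N$ the syzygy functor induces an isomorphism
\[
\sHom_R(G,N)\cong\Ext^1_R(G,\Omega N)\cong\sHom_R(\Omega G,\Omega N).
\]
As $j\le n$, the functor $\Omega^j$ is therefore fully faithful on the stable category of $\Sph_n(R)$. Let $G\in\Sph_n(R)$. By Claims 1 and 2, $\Omega^jG$ is stably a direct summand of $\Omega^j(Z^{\oplus r})$ for some $r$. So $G$ is stably a direct summand of $Z^{\oplus r}$, that is, $G\in\add(R\oplus Z)$. The reverse inclusion holds by Claim 2.
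\end{proof}

Taking transposes, we see that the ring of Theorem \ref{exotic} also has only finitely many indecomposable $n$-torsionfree modules, not all of them free. By \cite{CPST}, the corresponding statement for totally reflexive modules holds over no non-Gorenstein local ring.

\end{document}
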